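\documentstyle[preprint,aps]{revtex}
\begin{document}

\title{Exact Thermodynamic Laws for the Incommensurate Spin--Peierls Phase and the Spontaneous Strain of $\bf CuGeO_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
At 16 Tesla the spontaneous strains of $\rm CuGeO_3$ resemble their zero field curves reduced by a factor of 3, and in higher fields they level off near one quarter. We derive exact laws of this kind for the continuum Heisenberg chain on a static lattice, minimizing over all distortions. The free energy is concave in the square of the zero field transition temperature. Consequently the ground state strain decreases monotonically with the field and never falls below 1/4 of its zero field value. This bound is sharp: in high fields the optimal distortion becomes sinusoidal and $\epsilon(T,H)\to\epsilon(2T,0)/4$. The ground state strain is fixed at every field by the magnetization curve, which obeys a sum rule. In the harmonic approximation the same quantities give the field dependence of the $T^3$ specific heat.
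\end{abstract}

Above about 12.5 Tesla the spin--Peierls cuprate $\rm CuGeO_3$~\cite{hase} passes from its dimerized (D) phase into an incommensurate (I) phase. Lorenz {\it et al.}~\cite{lorenz96} found two regularities in this phase. The magnetic specific heat is $\beta_{\rm mag}T^3$, with a coefficient that does not change between 12.5 and 16 Tesla. The spontaneous strains $\epsilon_i$ at 16 Tesla, plotted against reduced temperature, resemble the zero field curves divided by 3. These data could not distinguish domain walls from a sinusoidal modulation. Later measurements showed that the strain levels off near 1/4 of its zero field value at about 22 Tesla. Numerical renormalization of finite chains reproduced this as a crossover from solitons to a sinusoid~\cite{lorenz98,schoenfeld}, which is also seen by NMR~\cite{horvatic}. The $T^3$ law was attributed to phasons within a Landau theory that leaves its field dependence open~\cite{bnr}. The standard microscopic theory is that of Cross and Fisher~\cite{cf}. Its instability line in a field follows from linear response~\cite{cross}, and its D phase has been solved by the thermodynamic Bethe ansatz~\cite{oc}. To our knowledge there is no such solution of the I phase. Analytic work there replaces the Heisenberg chain by free fermions~\cite{fm} or uses a self--consistent harmonic approximation~\cite{nf,zang}.

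In this paper we obtain exact results for the I phase of the Cross--Fisher theory, with no approximation for the spins and no ansatz for the distortion. For a prescribed sinusoid the number 1/4 is easily anticipated, since the mean square of a cosine is 1/2~\cite{schoenfeld} and the magnetic energy gain has the exponent 4/3~\cite{cf}. We claim no novelty for that estimate. What we show is that 1/4 bounds the strain of the true ground state at {\em every} field, including the soliton regime, that the strain approaches it monotonically, and that the entire temperature dependence converges to the rescaled zero field curve.

We set $\hbar$, $k_B$ and the spinon velocity $v$ equal to 1 and write $h=g\mu_BH$. The bosonized chain with a static staggered distortion $\delta(x)$ on $0<x<L$ has the Hamiltonian
\begin{equation}
{\cal H}=\int dx\left[\frac{(\partial_t\phi)^2+(\partial_x\phi)^2}{4\pi}-\frac{h}{2\pi}\partial_x\phi\right]
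+\int_0^L dx\left[\frac{\kappa}{2}\delta^2-\sqrt2\,\delta\cos\phi\right].
\label{H}
\end{equation}
The spin density is $\partial_x\phi/2\pi$, and exponentials are normalized by $\langle e^{i\phi(r)}e^{-i\phi(0)}\rangle\simeq1/r$ at short distances. As in Ref.~\cite{cf} the marginal interaction is omitted. The model applies to temperatures and Zeeman energies small compared with the exchange $J$, and ``all fields'' and $h\to\infty$ refer to this model.

The shift $\phi\to\phi+hx$ moves the field into the cosine. For a complex function $w(x)$ let
\begin{equation}
W[w]=T\ln\left\langle e^{X[w]}\right\rangle,\qquad
X[w]=\sqrt2\int_0^{1/T}\!d\tau\int dx\,{\rm Re}\left[w(x)e^{i\phi(x,\tau)}\right],
\end{equation}
where the average is over the free field on the infinite line. The expansion of $e^{W/T}$ in $w$ is the convergent series of a neutral Coulomb gas~\cite{froehlich}. $W$ is convex by H\"older's inequality, and it is unchanged if $w$ is multiplied by a constant phase. The free energy relative to the uniform chain is
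\begin{equation}
F[\delta]=\frac{\kappa}{2}\|\delta\|^2-W[\delta e^{ihx}],\qquad
\Phi(T,h;\kappa)=\liminf_{L\to\infty}\frac1L\inf_\delta F[\delta],
\label{Phi}
\end{equation}
with $\|\delta\|^2=\int|\delta|^2dx$. The infimum runs over all real square integrable functions. The total free energy per length is $\Omega=\Phi-\pi T^2/6-h^2/4\pi$, and $T=0$ means the limit $T\to0$. An elastic interchain energy that is nonnegative and vanishes for equal distortions of all chains does not change $\Phi$. Rescaling lengths by $1/s$ and $\delta$ by $s^{3/2}$ gives
\begin{equation}
\Phi(sT,sh;\kappa/s)=s^2\,\Phi(T,h;\kappa).
\label{scale}
\end{equation}

For a constant $w=A\geq0$, $W/L$ tends to the sine--Gordon pressure $P(A,T)$. Uniform dimerization therefore has the free energy
\begin{equation}
\Phi_D(T;\kappa)=\min_A\left[\kappa A^2/2-P(A,T)\right].
\end{equation}
This function is known~\cite{oc}. The transition temperature is $T_0=4.38/\kappa$, the gap is $\Delta=2.47\,T_0$, and the condensation energy is
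\begin{equation}
E_0\equiv-\Phi_D(0;\kappa)=\frac{\Delta^2}{12\sqrt3}\propto\kappa^{-2}.
\label{E0}
\end{equation}
We will use $E_0$ and $\kappa$ interchangeably as the variable.

As in Ref.~\cite{lorenz96} the strains are coupled linearly to $\delta^2$. To first order in this coupling a stress only changes $\kappa$, and all three $\epsilon_i$ are proportional to the mean square $\overline{\delta^2}=2\,\partial\Phi/\partial\kappa$. Hence
\begin{equation}
R(T,h)\equiv\frac{\epsilon_i(T,h)}{\epsilon_i(0,0)}=\frac{\kappa\,\overline{\delta^2}}{4E_0}=-\frac{\partial\Phi}{\partial E_0}.
\label{R}
\end{equation}
At a first order transition the inequalities below hold for both one--sided derivatives.

Our results rest on three properties of the free energy. First, for all $T$ and $h$,
\begin{equation}
\Phi_D(T;\kappa)\leq\Phi(T,h;\kappa)\leq\Phi_D(T;2\kappa)=\frac14\Phi_D(2T;\kappa).
\label{bounds}
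\end{equation}
Second, the upper bound is reached in high fields,
\begin{equation}
\Phi(T,h;\kappa)=\frac14\Phi_D(2T;\kappa)+O(h^{-1/5}),
\label{limit}
\end{equation}
uniformly on bounded temperature intervals. Third, for all $T$ and $h$,
\begin{equation}
\Phi\ \mbox{is a concave function of}\ E_0.
\label{concave}
\end{equation}
The usual variational principle gives concavity only in $\kappa$ or in $1/\kappa\propto\sqrt{E_0}$. The stronger property (\ref{concave}) is what turns a bound on the free energy into a sharp bound on the strain. We prove the three statements in turn.

For the lower bound in (\ref{bounds}) we exchange the roles of $x$ and $\tau$~\cite{grs}. If $w$ is piecewise constant, $e^{W/T}$ is the free vacuum expectation value of a product of operators $e^{-l_j{\cal H}_j}$. Here $l_j$ is the length of the $j$th piece and ${\cal H}_j$ is the sine--Gordon Hamiltonian with coupling $w_j$ on a ring of circumference $1/T$. A constant shift of $\phi$ removes the phase of $w_j$, so the lowest eigenvalue of ${\cal H}_j$ is $-P(|w_j|,T)/T$. Bounding each factor by its norm gives
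\begin{equation}
W[w]\leq\int dx\,P(|w(x)|,T),
\label{chess}
\end{equation}
which extends to general $w$ by continuity. With $|w|=|\delta|$ this proves the lower bound. It also shows that $\Phi(T,0)=\Phi_D(T)$.

For the upper bound take the two distortions $2A\cos hx$ and $2A\sin hx$. Up to constant phases they correspond to $w=A(1\pm e^{2ihx})$. By convexity the mean of their two values of $W$ is at least $W[A]$, and the mean of their elastic energies is $\kappa A^2L$. One of them thus has $F\leq\kappa A^2L-W[A]$. Minimizing over $A$ gives $\Phi_D(T;2\kappa)$, and (\ref{scale}) with $s=2$ gives the last equality in (\ref{bounds}).

To prove (\ref{limit}) we must show that no rapidly oscillating part of $w$, whatever its shape, gains an appreciable energy. We separate scales with the heat kernel, as in Refs.~\cite{bk,lrv}. Let $p_t(r)$ be the heat kernel of the $(x,\tau)$ cylinder. Write $\phi$ as a sum of independent Gaussian increments with covariance $2\pi p_t\,dt$, and let $\phi_t$ contain the increments above $t$. Averaging over the increments below $t$ turns $e^{i\phi}$ into $Z_te^{i\phi_t}$, where
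\begin{equation}
\frac{d\ln Z_t}{dt}=-\pi p_t(0)\leq-\frac1{4t}.
\end{equation}
The normalization of $e^{i\phi}$ means that $tZ_t^4\to e^{\gamma_E}/4<1$ for $t\to0$, with $\gamma_E$ Euler's constant. Therefore $Z_t\leq t^{-1/4}$ for all $t$ and $T$.

As $t$ decreases, $X_t=\sqrt2Z_t\int\!\!\int{\rm Re}(we^{i\phi_t})$ is a martingale that ends at $X[w]$. Put $f={\rm Im}(we^{i\phi_t})$. The quadratic variation of $X_t$ grows at the rate
\begin{equation}
4\pi Z_t^2\int d^2r\,d^2r'\,f(r)\,p_t(r-r')\,f(r')\leq4\pi t^{-1/2}\|w\|^2/T,
\end{equation}
because convolution with $p_t$ has norm 1. Between $t=\ell^2$ and $t=0$ it adds up to at most $8\pi\ell\|w\|^2/T$. The exponential of a martingale minus half its quadratic variation is a supermartingale, so for any length $\ell$
\begin{equation}
W[w]\leq4\pi\ell\|w\|^2+T\ln\left\langle\exp X_{\ell^2}\right\rangle.
\label{uv}
\end{equation}
For constant $w$ this yields $P\leq4\pi\ell A^2+(2/\ell)^{1/2}A$. With $\ell=A^{-2/3}$ we get $P\leq{\rm const}\cdot A^{4/3}$ at every temperature. By (\ref{bounds}) it follows that $\Phi\to0$ for $E_0\to0$, a fact we need later.

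Now let $w=u'$, where $u$ vanishes at both ends of the segment. Integration by parts gives, for any $\nu>0$,
\begin{equation}
|X_{\ell^2}|\leq\sqrt{2/\ell}\int\!\!\int|u|\,|\partial_x\phi_{\ell^2}|
\leq\frac{\|u\|^2}{2\nu\ell T}+\nu\int\!\!\int(\partial_x\phi_{\ell^2})^2 .
\end{equation}
The covariance $C$ of $\partial_x\phi_{\ell^2}$ has the Fourier transform $2\pi e^{-\ell^2k^2}k_x^2/k^2$. Its norm is at most $2\pi$. For $T\ell\leq1/4$ its diagonal is at most
\begin{equation}
2\pi p_{\ell^2}(0)\leq\frac{2\pi}{\sqrt{4\pi}\,\ell}\left(T+\frac1{\sqrt{4\pi}\,\ell}\right)\leq\frac1{\ell^2}.
\end{equation}
Restricted to the segment, $C$ thus has a trace of at most $L/T\ell^2$. For $\nu\leq1/8\pi$ the remaining Gaussian average is $\det(1-2\nu C)^{-1/2}\leq\exp(2\nu\,{\rm Tr}\,C)$. We fix a unit of length, take $\ell\leq1/3$ and choose $\nu=\ell^3$. Since $4\pi+1/2<14$, Eq.~(\ref{uv}) becomes
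\begin{equation}
W[u']\leq14\,\ell\,\|u'\|^2+2\ell L\qquad\mbox{whenever}\quad\|u\|^2\leq\ell^5\|u'\|^2 .
\label{fast}
\end{equation}

Consider an arbitrary real $\delta$. Fix an integer $n\geq1$ and cut the segment into cells of length $n\pi/h$, completing the last cell with $\delta=0$. Let $w_1$ be the cell average of $w=\delta e^{ihx}$. In each cell $\delta_1=2\,{\rm Re}(w_1e^{-ihx})$ is the orthogonal projection of $\delta$ on $\cos hx$ and $\sin hx$, so that
\begin{equation}
\|\delta\|^2=2\|w_1\|^2+\|\delta-\delta_1\|^2 .
\label{bessel}
\end{equation}
The remainder $w-w_1$ equals $u'$, where $u$ vanishes at all cell boundaries and $\|u'\|\leq\|\delta\|$. Wirtinger's inequality gives $\|u\|\leq(n/h)\|u'\|$. For large $h$ we may therefore use (\ref{fast}) with $\ell=(n/h)^{2/5}$.

Put $\eta=(28\ell/\kappa)^{1/2}$, which is less than 1 for large $h$, and $A(x)=|w_1|/(1-\eta)$. Convexity, (\ref{chess}) and (\ref{fast}) give
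\begin{eqnarray}
W[w]&\leq&(1-\eta)\,W\!\left[\frac{w_1}{1-\eta}\right]+\eta\,W\!\left[\frac{u'}{\eta}\right]\nonumber\\
&\leq&(1-\eta)\int dx\,P(A,T)+\frac{\eta\kappa}{2}\|\delta\|^2+2\eta\ell L .
\end{eqnarray}
Inserting this and (\ref{bessel}) into (\ref{Phi}), and using $\Phi_D\leq0$, we find
\begin{eqnarray}
F[\delta]&\geq&(1-\eta)\left\{\int dx\left[\kappa(1-\eta)^2A^2-P(A,T)\right]+\frac{\kappa}{2}\|\delta-\delta_1\|^2\right\}-2\eta\ell L\nonumber\\
&\geq&L\,\Phi_D\!\left(T;2\kappa(1-\eta)^2\right)+(1-\eta)\frac{\kappa}{2}\|\delta-\delta_1\|^2-2\eta\ell L .
\label{lower}
\end{eqnarray}
The bound on $P$ keeps the minimizing amplitude in $\Phi_D$ bounded, so $\Phi_D$ is locally Lipschitz in $\kappa$, uniformly in $T$. Since $\eta=O(h^{-1/5})$, this proves (\ref{limit}).

Comparing (\ref{lower}) with the upper bound in (\ref{bounds}) also determines the shape of the equilibrium distortion:
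\begin{equation}
\overline{(\delta-\delta_1)^2}=O(h^{-1/5}).
\label{sinus}
\end{equation}
Over any fixed number of periods it converges in mean square to a sinusoid of wave number $h$. The exponent $1/5$ is only what these estimates give, and we do not expect it to be optimal.

We turn to the concavity (\ref{concave}). The idea is to give right and left moving spinons different temperatures. It is related to the observation that stability of a relativistic fluid in all frames implies causality~\cite{gavassino}.

Place the segment on a much longer ring, and let $e_\pm(x)$ be the energy densities of the two chiral components of the free field. Let $0\leq\psi(x)\leq1$ be smooth, equal to 1 on the segment and zero at distances beyond 1 from it. For $\beta_\pm>0$ and real $\mu$ define the profiles $\beta_\pm(x)=1+(\beta_\pm-1)\psi(x)$ and the operator
\begin{equation}
{\cal K}=\oint dx\left[\sum_\pm\beta_\pm(x)e_\pm-\frac{\mu\psi}{2\pi}\partial_x\phi\right]
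+\frac{\beta_++\beta_-}{2}\int_0^Ldx\left[\frac\kappa2\delta^2-\sqrt2\,\delta\cos\phi\right].
\end{equation}
${\cal K}$ is affine in $(\beta_+,\beta_-,\mu)$, so $\ln{\rm Tr}\,e^{-{\cal K}}$ is convex in these variables. We subtract its value for the free ring at $\beta_\pm=1$, $\mu=0$ and let the ring become infinite. We then take the supremum over $\delta$, divide by $L$, and take the upper limit $L\to\infty$. Each step preserves convexity. Call the result $G(\beta_+,\beta_-,\mu)$.

To evaluate $G$ we use the conformal coordinates $y_\pm=\int_0^xdx'/\beta_\pm(x')$, in which both chiral components are at unit temperature~\cite{glm}. The Schwarzian terms vanish on the segment and contribute $O(1)$. The term with $\mu$ is removed by adding $\mu\psi/2$ to the slope of each chiral field in its own coordinate. On the segment we have
\begin{equation}
y_\pm=y\pm\zeta x,\qquad y=\theta x,\qquad
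\theta=\frac12\left(\frac1{\beta_+}+\frac1{\beta_-}\right),\qquad
\zeta=\frac12\left(\frac1{\beta_+}-\frac1{\beta_-}\right).
\end{equation}
Let $\beta_0=\sqrt{\beta_+\beta_-}$, so that $(\beta_++\beta_-)/2=\theta\beta_0^2$. The free field contributes $\theta(\pi/6+\mu^2/4\pi)-\pi/6$ to $G$. The operator $e^{i\phi}$ has conformal weights $(1/4,1/4)$ and acquires the factor $\beta_0^{-1/2}e^{i\mu y}$. In terms of $\tilde\delta(y)=\beta_0^{3/2}\delta(x)$ a charge $\sigma=\pm1$ of the Coulomb gas then has the weight $\tilde\delta(y)e^{i\sigma\mu y}dy\,d\tau/\sqrt2$. The elastic term becomes $(\kappa/2\beta_0)\int\tilde\delta^2dy$. A neutral set of charges has the interaction factor
\begin{equation}
\prod_{j<k}\left[\pi^{-2}\sinh\pi(y_{jk}+\zeta x_{jk}+i\tau_{jk})\,\sinh\pi(y_{jk}-\zeta x_{jk}-i\tau_{jk})\right]^{\sigma_j\sigma_k/2},
\label{gas}
\end{equation}
where $x_{jk}=x_j-x_k$, and similarly for $y$ and for $\tau\in[0,1]$.

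The parameter $\zeta$ enters (\ref{gas}) only through the imaginary shifts $\tau_j\to\tau_j-i\zeta x_j$. Fix distinct positions $x_j$ and reduce $\zeta$ continuously to zero. Because $|\zeta|<\theta$, the real part of every argument keeps the sign of $x_{jk}$. The integrand stays analytic and has period 1 in each $\tau_j$. By Cauchy's theorem its integral over the $\tau_j$ does not depend on $\zeta$. At $\zeta=0$ the series is that of $\exp W[\tilde\delta e^{i\mu y}]$ at unit temperature, on a segment of length $\theta L$. Hence
\begin{equation}
G=-\frac12\left(\frac1{\beta_+}+\frac1{\beta_-}\right)\Omega\!\left(1,\mu;\frac{\kappa}{\sqrt{\beta_+\beta_-}}\right)-\frac\pi6 .
\label{G}
\end{equation}

This expression is convex for every $\kappa$. We fix $\beta_-$, replace $\kappa$ by $\kappa\sqrt{\beta_-}$ and multiply by $2\beta_-$. It follows that
\[
-\left(1+\beta_-/\beta_+\right)\Omega\!\left(1,\mu;\kappa/\sqrt{\beta_+}\right)
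\]
is convex in $\beta_+$. In the limit $\beta_-\to0$ we conclude that $\Omega(1,\mu;\kappa/\sqrt{\beta_+})$ is concave in $\beta_+$. By (\ref{E0}) the elastic constant $\kappa/\sqrt{\beta_+}$ has the condensation energy $\beta_+E_0$. This proves (\ref{concave}) at $T=1$, and (\ref{scale}) extends it to all $T>0$. For $\beta_+=\beta_-$, Eq.~(\ref{G}) gives the usual concavity of $\Omega$ in $(T,h)$. Together with (\ref{bounds}) this ensures that the limit $T\to0$ exists, and the limit inherits all three properties.

The laws for the spontaneous strain now follow. By (\ref{concave}), $R$ is a nondecreasing function of $E_0$. By (\ref{scale}) it depends only on $T/\sqrt{E_0}$ and $h/\sqrt{E_0}$. Therefore
\begin{equation}
R(sT,sh)\leq R(T,h)\qquad\mbox{for all }s>1 .
\label{ray}
\end{equation}
The strain cannot grow along any ray from the origin of the $H$--$T$ diagram, whichever phase boundaries the ray crosses. In particular the ground state strain is a nonincreasing function of the field.

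A concave function that vanishes at the origin satisfies $\partial\Phi/\partial E_0\leq\Phi/E_0$. Its slope also cannot lie below $-1$. Otherwise $\Phi/E_0$ would tend to a value below $-1$ for $E_0\to\infty$, whereas $\Phi\geq\Phi_D$ and $\Phi_D/E_0\to-1$. With (\ref{bounds}) we obtain, at every temperature and field,
\begin{equation}
-\frac{\Phi_D(2T)}{4E_0}\leq R(T,h)\leq1,
\qquad\mbox{and in particular}\qquad
\frac14\leq\frac{\epsilon_i(0,H)}{\epsilon_i(0,0)}\leq1 .
\label{floor}
\end{equation}
No field removes the distortion below $T_0/2$, and the sinusoid in (\ref{sinus}) has a finite mean square amplitude there.

When concave functions converge, their derivatives converge wherever the limit is differentiable. Differentiating (\ref{limit}) with respect to $E_0$ thus gives
\begin{equation}
\lim_{H\to\infty}\epsilon_i(T,H)=\frac14\,\epsilon_i(2T,0)
\label{states}
\end{equation}
whenever the zero field curve is continuous at $2T$. This includes $T=0$, so the constant 1/4 in (\ref{floor}) cannot be improved. The zero field curve computed in Ref.~\cite{oc} is continuous throughout. The limiting strain sets in at $T_0/2$, in agreement with linear response~\cite{cross}, and on the reduced temperature scale it has exactly the shape found in the D phase. The similarity noticed in Ref.~\cite{lorenz96} is therefore an exact law of corresponding states in the high field limit.

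At intermediate fields the strain is tied to the magnetization per length $M=-\partial\Omega/\partial h$. Differentiating (\ref{scale}) at $s=1$ gives $2E_0R=T\partial_T\Phi+h\partial_h\Phi-2\Phi$. At $T=0$ we have $\Phi=-E_0+h^2/4\pi-\int_0^hM\,dh'$, and so
\begin{equation}
R(0,h)=1-\frac1{2E_0}\left[hM(h)-2\int_0^hM\,dh'\right].
\label{RM}
\end{equation}
Equivalently, $2E_0\,dR=-h^2\,d(M/h)$. The strain is constant precisely where $M$ is proportional to $H$, and a jump of $M$ at $h_c$ lowers $R$ by $h_c/2E_0$ times that jump. By (\ref{ray}) the ratio $M/h$ never decreases. Its limit is the value $1/2\pi$ of the uniform chain, since $\Phi$ is bounded. Writing $\chi=\partial M/\partial h$ and using (\ref{limit}), we find
\begin{equation}
\chi\geq\frac Mh,\qquad m\equiv\frac{2\pi M}{h}\leq1,\qquad
\int_0^\infty\left(\frac{h}{2\pi}-M\right)dh=\frac34E_0 .
\label{sum}
\end{equation}
A magnetization curve thus determines $E_0$ and the whole relative magnetostriction without any adjustable parameter.

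The strain ratios measured in $\rm CuGeO_3$, 1/3 at 16 Tesla and about 1/4 above 22 Tesla, are consistent with (\ref{ray})--(\ref{states}). The rate of approach agrees less well, as a perturbative estimate shows. The component $Ae^{2ihx}$ of the sinusoid meets the static response $2\pi/|k|$ at $k=2h$ and gains the energy $\pi A^2/2h$. This replaces $2\kappa$ by $2\kappa-\pi/h$, so that
\begin{equation}
R(T,h)\simeq2\lambda^3R(T/\lambda,0),\qquad\lambda=\left(2-0.72\,T_0/h\right)^{-1}.
\label{pert}
\end{equation}
We have no error bound for (\ref{pert}). It indicates that the leading correction changes the two scales of the curve but not its shape. At 16 Tesla, where $h\simeq23$~K is not large, it gives $\lambda=0.64$ and $R(0,h)=0.53$, compared with the observed 0.71 and 1/3. Frustration, interchain exchange and the high phonon frequencies of $\rm CuGeO_3$ all lie outside Eq.~(\ref{H}), and our proofs do not cover them.

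The same thermodynamic functions govern the low temperature specific heat. Here we need two assumptions that were not used above. We take the ground state to be a periodic soliton lattice with spin 1/2 per zero of $\delta$ and gapped spin excitations, as found numerically~\cite{schoenfeld}. We also treat its phasons~\cite{bnr} as unpinned harmonic modes.

Add to (\ref{H}) the lattice kinetic energy $\kappa\dot\delta^2/2\omega_0^2$ and the transverse elastic energy $(\kappa/2)\sum_{i=a,b}\xi_i^2(\partial_i\delta)^2$. Let $E(M)$ be the ground state energy per length, with $E'=h$, and let the pattern be displaced along the chain by a slowly varying amount $z$. Compression changes $M$ by $-M\partial_xz$ and costs $M^2(\partial_xz)^2/2\chi$. The inertia of the spins follows from the mapping that led to (\ref{G}), which holds for each $\delta$ separately. With $\beta_\pm=(1\mp\dot z)/T$ it gives the energy $E(M\sqrt{1-\dot z^2})-hM$ in the frame of a sliding pattern, and hence the mass density $Mh$. The Lagrangian per length is
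\begin{equation}
{\cal L}=\frac12\left(Mh+\frac{Y}{\omega_0^2}\right)\dot z^2-\frac{M^2}{2\chi}(\partial_xz)^2-\frac Y2\sum_{i=a,b}\xi_i^2(\partial_iz)^2,
\qquad Y=\kappa\,\overline{(\partial_x\delta)^2}.
\end{equation}
The period is $1/M$, so (\ref{R}) gives $Y=16\pi^2E_0RSM^2$. The shape factor $S\geq1$ defined by this equation equals 1 for a sinusoid.

With $\rho=Y/Mh\omega_0^2$ the phason velocities are
\begin{equation}
v_c^2=\frac{M}{h\chi(1+\rho)},\qquad v_{a,b}^2=\frac{8\pi E_0RSm}{1+\rho}\,\xi_{a,b}^2 .
\end{equation}
By (\ref{sum}) the velocity along the chain never exceeds that of the spinons. The Debye coefficient per volume is $2\pi^2/(15v_av_bv_c)$. Using (\ref{E0}) and restoring the units, we obtain
\begin{equation}
\beta_{\rm mag}(H)=\frac{\sqrt3\,\pi}{5}\,\frac{k_B^4}{\hbar v\,\Delta^2\xi_a\xi_b}\;
\frac{(1+\rho)^{3/2}}{R\,S\,m}\sqrt{\frac{h\chi}{M}} .
\label{beta}
\end{equation}
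We have shown that $R$ falls and $m$ rises with the field, so these two factors partly compensate. In the sinusoidal regime $S$, $m$ and $h\chi/M$ are close to 1. There $\beta_{\rm mag}$ is inversely proportional to the strain for small $\rho$, and it saturates because of (\ref{floor}).

For an estimate we take $\Delta=23$~K~\cite{lorenz96}, $\xi_a=0.12$~nm and $\xi_b=0.36$~nm~\cite{bnr}. We use $\hbar v=\pi Jc/2$ with $J=120$~K~\cite{nishi} and $c=0.294$~nm, and a molar volume $V_m=36~{\rm cm^3}$. Phonon energies of 150~K or more~\cite{gros} make $\rho$ negligible. The sinusoidal form of (\ref{beta}) then gives $\rm1.3~mJ~mole^{-1}K^{-4}$ for $R=1/3$ and $\rm1.7~mJ~mole^{-1}K^{-4}$ for $R=1/4$. The measured value is $\rm1.4~mJ~mole^{-1}K^{-4}$. Only the magnitude is significant, since the observed $\Delta/T_0=1.6$ differs from the model value 2.47.

Lastly, the uniaxial pressure dependence of $T_0$ connects this $T^3$ law with the thermal expansion. Let $\gamma_i=\partial\ln T_0/\partial p_i$, and neglect $\rho$ and the pressure dependence of $v$ and $\xi_{a,b}$. Equation (\ref{beta}) is then $1/E_0$ times a function of $h/\sqrt{E_0}$. Differentiating the phason free energy $-\beta_{\rm mag}T^4/12$ with respect to $p_i$ and $T$ gives, with $\beta_{\rm mag}$ now taken per mole,
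\begin{equation}
\alpha_i^{\rm mag}=\frac{\gamma_i}{3V_m}\left(2\beta_{\rm mag}+H\frac{\partial\beta_{\rm mag}}{\partial H}\right)T^3 .
\label{alpha}
\end{equation}
This is the leading low temperature correction to the static strain, and it has the same anisotropy. Table~\ref{tab} lists the predicted coefficients, which we have not compared with data.

In conclusion, we have proved that the ground state strain of the Cross--Fisher theory decreases monotonically with the field to exactly one quarter of its zero field value, and that it is determined at every field by the magnetization. In high fields the optimal distortion becomes sinusoidal, and the strain curve converges to the zero field curve with the temperature halved and the amplitude divided by four. These results hold for the minimum over all static distortions. The rate of approach (\ref{pert}) is perturbative, and the $T^3$ laws (\ref{beta}) and (\ref{alpha}) assume a harmonic soliton lattice. Measuring magnetization and magnetostriction on one crystal would test (\ref{RM}) and (\ref{sum}) directly.

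\begin{table}
\begin{tabular}{c|ccc}
axis & $\partial T_0/\partial p_i$ (K/GPa) & $\gamma_i$ (1/GPa) & $\alpha_i^{\rm mag}/T^3$ ($\rm10^{-8}K^{-4}$)\\
\hline
$a$ & $-3.7$ & $-0.26$ & $-0.7$\\
$b$ & $7.2$ & $0.50$ & $1.3$\\
$c$ & $1.6$ & $0.11$ & $0.3$
\end{tabular}
\caption[]{Phason contribution to the thermal expansion of the I phase according to Eq.~(\ref{alpha}). The pressure derivatives, $T_0=14.35$~K and the field independent $\beta_{\rm mag}=\rm1.4~mJ~mole^{-1}K^{-4}$ are taken from Ref.~\cite{lorenz96}.}
\label{tab}
\end{table}

\end{document}
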